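\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\DeclareMathOperator{\Divg}{Div}
\DeclareMathOperator{\risk}{risk}
\DeclareMathOperator{\Risk}{Risk}
\newcommand{\dga}{d_{G,\alpha}}
\newcommand{\al}{\alpha^{(\ell)}}
\newcommand{\DS}{\Divg(S\|\alpha)}
\newcommand{\prefix}{\sqsubseteq}

\title{Fractional Moments and Strong Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{strong dichotomy theorem} of Huang, Lutz, Mayordomo, and Stull describes how finite-state gamblers fare on a sequence $S$ when the odds are set by a probability measure $\alpha$. Up to a factor arbitrarily close to $1$ in the exponents, it makes two assertions about the prefixes $w$ of $S$.

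(1) If $S$ is not $\alpha$-normal, then some gambler's capital is infinitely often as large as $2^{\DS|w|}$, where $\DS$ is the upper asymptotic divergence.

(2) If $S$ is $\alpha$-normal, then the capital of a gambler $G$ that keeps betting is eventually as small as $2^{-\Risk_G(w)}$, where $\Risk_G$ is the total risk.

We give a short, elementary proof. The original proof of (2) relies on Agafonov's theorem and on an analysis of the strongly connected components of $G$. Ours needs neither, and it never estimates how often a state is visited. It raises the ratio of the capital to the desired bound to a small power and applies the inequality of arithmetic and geometric means to blocks of a single length. Part (1) follows by rounding and the pigeonhole principle. We also identify the degenerate cases that must be excluded from the original statement.
\end{abstract}

\section{Introduction}

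Borel \cite{Borel} called a sequence \emph{normal} when all blocks of any given length occur in it equally often in the limit. If the limiting frequencies are instead those of independent draws from a probability measure $\alpha$, the sequence is \emph{$\alpha$-normal}. Agafonov \cite{Aga} tied normality to automata by showing that it is preserved under finite-state selection of subsequences. Schnorr and Stimm \cite{SS} then found a dichotomy for finite-state gambling. On a sequence that is not normal, some gambler is infinitely often exponentially rich. On a normal sequence, every gambler either stops betting or becomes exponentially poor.

Huang, Lutz, Mayordomo, and Stull \cite{HLMS} expressed both exponents through the Kullback-Leibler divergence. Their \emph{strong dichotomy theorem} gives the following for each $\gamma<1$, whenever the exponents are finite.
\begin{enumerate}
\item If $S$ is not $\alpha$-normal, then some finite-state gambler has capital above $2^{\gamma\DS|w|}$ on infinitely many prefixes $w$ of $S$.
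\item If $S$ is $\alpha$-normal, then each finite-state gambler $G$ that bets infinitely often has capital below $2^{-\gamma\Risk_G(w)}$ on all long prefixes $w$ of $S$.
\end{enumerate}
The provisos that the exponents be finite and that $G$ bet infinitely often are not written in Theorem 3.1 of \cite{HLMS} (we refer throughout to the arXiv version). The statement is false without them, for trivial reasons that we explain in section 4.

Our contribution is a simpler proof of this theorem, and chiefly of part 2, where its difficulty lies. The usual treatment of a gambler on a normal sequence rests on three facts.
\begin{enumerate}
\item[(a)] The run is eventually trapped in a bottom strongly connected component of the automaton.
\item[(b)] At each state visited infinitely often, the next symbol has limiting distribution $\alpha$. This is a form of Agafonov's theorem.
\item[(c)] Each such state is visited with positive frequency.
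\end{enumerate}
The proof of part 2 in \cite{HLMS} imports (a) and (b), and (c) is imported to recover the exponential decay of \cite{SS}. The more recent proof of the Schnorr-Stimm dichotomy for Bernoulli measures by Bienvenu, Gimbert, and Pulari \cite{BGP} also takes (b) from the literature, and it obtains (c) from the ergodic theorem for Markov chains.

We neither use nor reprove any of these facts. The idea is that, for small $t>0$, the quantity
\[
\bigl(2^{\gamma\Risk_G(w)}\cdot\text{capital after }w\bigr)^t
\]
is itself the capital in a finite-state game, and this game is \emph{strictly unfavorable} wherever $G$ bets. Over a long enough block, its expected return is less than $1$ even when summed over all the states in which the block might begin. The summed return depends on the block alone, so the definition of normality applies to it directly. This gives part 2 and the exponential decay together. For part 1 we keep the block gambler of \cite{HLMS}, but replace the limiting argument that selects its bets with a rounding step.

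The individual devices are classical. Taking a small power is Chernoff's method \cite{Che}. The first half of the proof of Lemma \ref{lem:decay} adapts the textbook argument that a finite absorbing Markov chain is absorbed \cite{KeSn}. Forgetting the state at block boundaries is a standard step in finite-state compression and gambling \cite{ZL,Fed}, and it is used systematically by Kozachinskiy and Shen \cite{KoSh}. Proofs of Agafonov's theorem by several methods can be found in \cite{BH,KoSh,Car,SeSi}. Lemma \ref{lem:decay} itself is a supermartingale variant of the Schnorr-Stimm theorem. For uniform $\alpha$, Bienvenu, Cifuentes, and Gimbert \cite{BCG} prove convergence on normal sequences for a much larger class of supermartingales, given by matrix products, using Birkhoff's contraction theorem and Azuma's inequality. What we believe to be new is the combination of these devices into a proof that bypasses (a), (b), and (c).

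\section{Divergence and normality}

Here we fix notation and recall the definitions from \cite{HLMS} that concern sequences.

\subsection{The Kullback-Leibler divergence}

Let $\Delta(\Omega)$ be the set of probability measures on a finite set $\Omega$, and let $\Delta_{\mathbb Q}(\Omega)$ consist of the rational-valued ones. For $\pi\in\Delta(\Omega)$, put $E_\pi f=\sum_{x:\,\pi(x)>0}\pi(x)f(x)$. Logarithms are to base $2$. The \emph{Kullback-Leibler divergence} is
\[
D(\pi\|\beta)=E_\pi\log\frac{\pi}{\beta}.
\]
It satisfies Pinsker's inequality $D(\pi\|\beta)\ge\|\pi-\beta\|_1^2/(2\ln2)$; see \cite{CT}. In particular, it is positive unless $\pi=\beta$.

\subsection{Asymptotic divergence and normality}

Fix a finite alphabet $\Sigma$ and a measure $\alpha\in\Delta(\Sigma)$. A symbol $a$ is \emph{null} if $\alpha(a)=0$. The empty string is $\lambda$, and $w\prefix S$ means that $w$ is a finite prefix of $S$. We extend $\alpha$ to strings by $\alpha(a_1\cdots a_k)=\alpha(a_1)\cdots\alpha(a_k)$, and $\al$ denotes the resulting measure on $\Sigma^\ell$.

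Given $S\in\Sigma^\omega$ and $\ell\ge1$, cut $S=u_1u_2\cdots$ into blocks of length $\ell$, and let $\pi_n=\pi_{S,n}^{(\ell)}$ be the empirical distribution of $u_1,\dots,u_n$. Thus
\begin{equation}\label{eq:emp}
E_{\pi_n}f=\frac1n\sum_{i=1}^n f(u_i).
\end{equation}

\begin{definition*}[\cite{Borel,HLMS}]
The sequence $S$ is \emph{$\alpha$-normal} if $\lim_n\pi_{S,n}^{(\ell)}=\al$ for every $\ell\ge1$. The \emph{upper divergence} of $\alpha$ from $S$ is
\[
\DS=\sup_{\ell\ge1}\ \frac1\ell\,\limsup_{n\to\infty}D\bigl(\pi_{S,n}^{(\ell)}\big\|\al\bigr).
\]
\end{definition*}

By Pinsker's inequality, $\DS>0$ if $S$ is not $\alpha$-normal. If $S$ contains a null symbol, then $\DS=\infty$. Otherwise $\DS\le\log(1/p)$, where $p$ is the least positive value of $\alpha$ on $\Sigma$.

\section{Strong dichotomy}

We now recall the gambling model, prove one lemma, and deduce the theorem.

An \emph{automaton} $(Q,\delta,s)$ has a finite state set $Q$, a transition function $\delta:Q\times\Sigma\to Q$, and a start state $s$. Reading a string $u$ from state $q$ leads to the state $\delta(q,u)$, and we abbreviate $\delta(s,w)$ to $\delta(w)$. The states \emph{visited along} $S$ are the states $\delta(w)$ with $w\prefix S$.

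\begin{definition*}[\cite{SS,Fed,HLMS}]
A \emph{finite-state gambler} $G=(Q,\delta,s,B)$ is an automaton together with a function $B:Q\to\Delta_{\mathbb Q}(\Sigma)$. Its \emph{capital} is given by
\[
\dga(\lambda)=1,\qquad \dga(wa)=\dga(w)\,\frac{B(\delta(w))(a)}{\alpha(a)}.
\]
Its \emph{risk} in a state $q$ and its \emph{total risk} along a string $w$ are
\[
\risk_G(q)=D(\alpha\|B(q)),\qquad \Risk_G(w)=\sum_{v}\risk_G(\delta(v)),
\]
where $v$ ranges over the proper prefixes of $w$.
\end{definition*}

When $a$ is null, \cite{HLMS} leaves the value of $\dga(wa)$ free, and we take it to be $0$. The gambler \emph{bets} in state $q$ if $B(q)\ne\alpha$, or equivalently if $\risk_G(q)>0$.

The lemma concerns games that need not be fair. Given an automaton and \emph{multipliers} $m:Q\times\Sigma\to[0,\infty)$, let $m(q,u)$ be the product of the multipliers met while reading $u$ from $q$. Thus $m(q,\lambda)=1$ and
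\begin{equation}\label{eq:mult}
m(q,uv)=m(q,u)\,m(\delta(q,u),v).
\end{equation}

\begin{lemma}\label{lem:decay}
Let $S$ be an $\alpha$-normal sequence with no null symbol. Suppose that $E_\alpha m(q,\cdot)\le1$ at every state $q$ visited along $S$, with strict inequality at some state $q^*$ that is visited infinitely often. Then $m(s,w)\to0$ exponentially fast along the prefixes $w$ of $S$.
\end{lemma}

\begin{proof}
We may assume that $m(s,w)>0$ for all $w\prefix S$, since a product that reaches $0$ stays there. We may also set $m(q,a)=0$ for all unvisited states $q$ and all $a\in\Sigma$, since this changes nothing along $S$. Define
\[
h_j(q)=\sum_{u\in\Sigma^j}\alpha(u)\,m(q,u).
\]
Then $h_0=1$, $h_1\le1$, and, by \eqref{eq:mult},
\begin{equation}\label{eq:h}
h_{j+k}(q)=\sum_{u\in\Sigma^j}\alpha(u)\,m(q,u)\,h_k(\delta(q,u)).
\end{equation}

Taking $k=1$ shows that $h_j(q)$ is nonincreasing in $j$. Moreover, it falls below $1$. If $q$ is unvisited, then $h_1(q)=0$. If $q$ is visited, then the run on $S$ continues from $q$ to $q^*$ along some segment $u$ of $S$. Here $\alpha(u)m(q,u)>0$ and $h_1(q^*)<1$, so \eqref{eq:h} gives $h_{|u|+1}(q)<h_{|u|}(q)$. Hence $\rho=\max_q h_k(q)<1$ for some $k$, and then \eqref{eq:h} gives $h_{j+k}\le\rho h_j$ for all $j$. We can therefore fix $\ell\ge1$ with
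\[
\sum_{q\in Q}h_\ell(q)<1.
\]

Put $M(u)=\sum_{q\in Q}m(q,u)$, and write a long prefix of $S$ as $w=u_1\cdots u_nv$ with $|u_i|=\ell$ and $|v|<\ell$. By \eqref{eq:mult}, the inequality of arithmetic and geometric means, and \eqref{eq:emp},
\[
m(s,w)\le M(u_1)\cdots M(u_n)\,M(v)\le\bigl(E_{\pi_n}M\bigr)^n M(v).
\]
By normality, $E_{\pi_n}M\to E_{\al}M=\sum_q h_\ell(q)<1$. Since $n=\lfloor|w|/\ell\rfloor$ and $M(v)$ takes only finitely many values, the lemma follows.
\end{proof}

\begin{theorem}[strong dichotomy theorem \cite{HLMS}]\label{thm:main}
Let $\alpha\in\Delta(\Sigma)$, $S\in\Sigma^\omega$, and $\gamma<1$.
\begin{enumerate}
\item Suppose that $S$ is not $\alpha$-normal and $\DS$ is finite. Then some finite-state gambler $G$ satisfies
\[
\dga(w)>2^{\gamma\DS|w|}
\]
for infinitely many $w\prefix S$.
\item Suppose that $S$ is $\alpha$-normal. Let $G$ be a finite-state gambler that bets infinitely often along $S$ and has finite total risk on each prefix of $S$. Then
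\[
\dga(w)<2^{-\gamma\Risk_G(w)}
\]
for all but finitely many $w\prefix S$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part 1.} Here $0<\DS<\infty$, so $S$ has no null symbol and the number $r=\gamma\DS$ is less than $\DS$. Hence there are $\ell\ge1$ and $\epsilon>0$ such that
\begin{equation}\label{eq:far}
D(\pi_n\|\al)>\ell r+\epsilon
\end{equation}
for infinitely many $n$. Fix a positive integer $N$ with $N+|\Sigma|^\ell\le2^\epsilon N$, and let $\beta_n$ be the probability measure on $\Sigma^\ell$ proportional to the weights $\lfloor N\pi_n(u)\rfloor+1$. These weights sum to at most $2^\epsilon N$, so $\beta_n\ge2^{-\epsilon}\pi_n$. Only finitely many measures arise in this way. Thus a single positive rational measure $\beta$ equals $\beta_n$ for infinitely many $n$ satisfying \eqref{eq:far}.

Let the state of $G$ be the part $v$ of the current block that has been read, so that $|v|<\ell$. Let $B(v)(a)=\beta(va)/\beta(v)$, where $\beta(v)$ is the $\beta$-probability that a block begins with $v$. These ratios telescope, so each block $u_i$ multiplies the capital by $\beta(u_i)/\alpha(u_i)$. For the infinitely many $n$ just found and $w=u_1\cdots u_n$, equation \eqref{eq:emp} gives
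\[
\log\dga(w)=n\,E_{\pi_n}\log\frac{\beta}{\al}
\ge n\bigl(D(\pi_n\|\al)-\epsilon\bigr)>r|w|.
\]

\emph{Part 2.} If $S$ has a null symbol, then the capital is eventually $0$ and we are done. Assume that it has none. For each visited state $q$ and each non-null symbol $a$, let
\[
x(q,a)=2^{\gamma\risk_G(q)}\,\frac{B(q)(a)}{\alpha(a)}.
\]
This is a positive real number, because $\risk_G(q)$ is finite. Put $\varphi_q(t)=E_\alpha\bigl[x(q,\cdot)^t\bigr]$. If $G$ does not bet in $q$, then $\varphi_q$ is identically $1$. If $G$ bets in $q$, then $\varphi_q(0)=1$ and
\[
\varphi_q'(0)=E_\alpha\ln x(q,\cdot)=(\gamma-1)\risk_G(q)\ln2<0.
\]
As $Q$ is finite, one small $t>0$ makes $\varphi_q(t)<1$ at all visited states in which $G$ bets, and one of these states is visited infinitely often. Lemma \ref{lem:decay} therefore applies to $m=x^t$, with $m=0$ where $x$ is undefined. It gives
\[
\bigl(2^{\gamma\Risk_G(w)}\,\dga(w)\bigr)^t=m(s,w)\longrightarrow0.
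\]
In particular, $2^{\gamma\Risk_G(w)}\dga(w)<1$ for all long $w\prefix S$.
\end{proof}

\section{Degenerate cases}

The proof is complete. It remains to explain why the provisos in Theorem \ref{thm:main} are needed and what holds without them. Take $0<\gamma<1$, the range of interest.

\emph{Finitely many bets.} If $G$ stops betting, then both sides of the inequality in part 2 are eventually constant. For finite total risk, the inequality thus holds up to a constant factor, and this factor cannot be removed. Indeed, let $\alpha$ be uniform on $\{0,1\}$, and let $S$ be normal. A gambler that puts $3/4$ of its capital on the first symbol of $S$ and never bets again has
\[
\dga(w)=3/2>1>2^{-\gamma\Risk_G(w)}
\]
for every nonempty $w\prefix S$.

\emph{Infinite exponents.} If $\DS=\infty$, which is impossible for strictly positive $\alpha$, then the inequality in part 1 reads $\dga(w)>\infty$. If $\Risk_G(w)=\infty$, then the inequality in part 2 reads $\dga(w)<0$. No gambler satisfies either one. In the second case, however, our proof still gives the bound with any finite value in place of the infinite risks.

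\begin{observation}
Let $S$ be $\alpha$-normal, let $\gamma<1$, and let $G$ be any finite-state gambler that bets infinitely often along $S$. Replace each infinite value of $\risk_G$ by an arbitrary real number. Then $2^{\gamma\Risk_G(w)}\dga(w)\to0$ exponentially fast along $S$.
\end{observation}

\begin{proof}
Repeat the proof of part 2. At a visited state $q$ whose risk was infinite, $x(q,a)=0$ for some non-null $a$. Hence $\lim_{t\downarrow0}\varphi_q(t)\le1-\alpha(a)<1$, and again $\varphi_q(t)<1$ for all small $t>0$. The rest is unchanged.
\end{proof}

Taking $\gamma=0$ here gives the losing half of the Schnorr-Stimm dichotomy for every $\alpha$, with no appeal to an ergodic theorem.

\end{document}
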